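\documentclass[preprint,12pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\begin{frontmatter}
\title{Locally linearly independent LR B-splines at linear cost in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
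\begin{abstract}
We present an adaptive refinement strategy for LR B-splines of any degree in any number of variables. It maintains a locally linearly independent basis of the full spline space, and it has linear complexity. When B-splines with simple knots are marked, it creates at most $C_d$ times as many cells as any mesh that performs the requested refinements, where $C_d$ depends only on the dimension. We also prove that every LR-mesh, however anisotropic, has a refinement of linear size with locally linearly independent LR B-splines. As applications, we obtain a local spline projector and an adaptive isogeometric method with optimal convergence rates.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Tensor B-splines are a standard tool in computer aided design and, through isogeometric analysis, in numerical simulation. Much of their convenience comes from local linear independence: on each cell of the mesh, the nonzero B-splines form a basis of the polynomials. Their weak point is that a new knot refines a whole slice of the domain.

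Locally refined B-splines, or LR B-splines \cite{DLP}, avoid this by inserting knots in individual functions. In exchange, they can be linearly dependent. Their local linear independence was characterized in \cite{Bressan,BJ} by the non-nested support (N$_2$S) property, and three bivariate strategies that enforce it are in use. The hierarchical construction of Bressan and J\"uttler \cite{BJ} needs the refinement regions in advance. The strategy of Patrizi, Manni, Pelosi and Speleers \cite{PMPS} is adaptive: it applies the structured refinement of \cite{JKD} to the marked B-splines, and then prolongs splits until no nested supports remain. The main theorem of \cite{PMPS} states that this repair terminates with locally linearly independent functions. The effective grading strategy of Patrizi \cite{EG} also gives graded meshes and the full spline space. We refer to \cite{MPS} for a recent survey, and to \cite{RM} for the related RM B-splines.

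These results leave open how much local linear independence costs. The proof in \cite{PMPS} allows all splits of one direction to reach the boundary, and the much smaller propagation seen in practice is a numerical observation. Linear bounds on the number of cells are known for finite elements \cite{BDD}, T-splines \cite{MP,Morgenstern} and hierarchical B-splines \cite{BGMP}, and they underlie the theory of optimal adaptive methods \cite{axioms,BGGPV}. To our knowledge, no such bound has been proved for LR B-splines.

In this paper we show that the cost is a constant factor. Consider $d\ge2$ variables and degrees $p_1,\dots,p_d\geq1$, and put $P=\prod_k(p_k+1)$.
\begin{itemize}
\item We give an adaptive strategy that produces graded LR-meshes with a locally linearly independent basis of the full spline space. A total of $m$ marks creates at most $C_dPm$ cells and B-splines. For marked B-splines with simple knots, the cost is optimal up to a factor that depends neither on the degrees nor on the initial mesh (Theorem~\ref{thm:main}).
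\item Linear size does not require grading or dyadic knots. Every LR-mesh with $N$ cells has a locally linearly independent refinement with at most $\prod_k(2p_k+1)\,N$ cells (Theorem~\ref{thm:any}). In the plane the factor can be made independent of the degrees, apart from a term that accounts for segments with few vertices (Theorem~\ref{thm:plane}).
\end{itemize}
Our graded meshes use bisection in alternating directions and the shadow map, both taken from \cite{BJ,EG}. For $d=2$, their independence, completeness and grading are essentially known from those papers. The new points are the bounds on the cost and the extension to all dimensions.

Section~\ref{sec:lr} recalls LR B-splines and gives a criterion for local linear independence. Section~\ref{sec:graded} contains the adaptive strategy, and Section~\ref{sec:any} treats arbitrary LR-meshes. Sections~\ref{sec:qi} and~\ref{sec:iga} apply the strategy to quasi-interpolation and isogeometric analysis, and Section~\ref{sec:end} lists what remains open. Basic facts on univariate B-splines, knot insertion and blossoms are used freely; see \cite{Schumaker,Ramshaw}.

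\section{Locally refined B-splines}\label{sec:lr}
All boxes are axis-aligned, and $\Omega\subset\RR^d$ is a fixed closed box. Two sets \textbf{overlap} if their interiors meet. The space $\Pi_{\pmb p}$ of polynomials of degree at most $p_k$ in $x_k$ has dimension $P$. As in the strategy of \cite{PMPS}, meshes are open and have internal multiplicity one.

\begin{definition}
A \textbf{box-partition} is a finite set of non-overlapping closed boxes, called \textbf{cells}, with union $\Omega$. Its \textbf{mesh} $\cM$ is the union of their boundaries. We write $\cE(\cM)$ for the set of cells and $N(\cM)$ for their number. The \textbf{spline space} $\bS(\cM)$ consists of the functions $v$ that belong to $\Pi_{\pmb p}$ on each cell and for which $\partial_k^rv$ is continuous for all $k$ and all $r<p_k$.
\end{definition}

A B-spline $B$ is a product of $d$ univariate B-splines, the $k$-th having $p_k+2$ knots. Only the end-points of the sides of $\Omega$ may be repeated knots. The knots divide $\supp B$ into \textbf{knot cells}. Once a direction $k$ is chosen, we write $B=\varphi\psi$, where $\varphi$ depends on $x_k$ and $\psi$ on the other variables, and we list the $k$-th factor of a Cartesian product first.

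\begin{definition}
A mesh $\cM$ \textbf{traverses} $B=\varphi\psi$ at $(k,c)$ if $c$ is interior to $\supp\varphi$, is not a knot of $\varphi$, and $\{c\}\times\supp\psi\subseteq\cM$. Then $B$ can be \textbf{split}, that is, replaced by the two B-splines obtained by inserting $c$. A B-spline that is not traversed has \textbf{minimal support}. The set $\cB(\cM)$ of \textbf{LR B-splines} is obtained from the $P$ Bernstein polynomials on $\Omega$ by splitting until all functions have minimal support.
\end{definition}

Two insertions in a B-spline commute, so the order of splitting does not matter; cf.\ \cite[Theorem~3.4]{DLP}. In particular, if $\cM\subseteq\cM'$, then $\cB(\cM')$ arises from $\cB(\cM)$ by further splitting, and the spans are nested. The boundaries of the knot cells of each $B\in\cB(\cM)$ lie in $\cM$, so $B\in\bS(\cM)$. On a tensor mesh we get the usual basis of $\bS(\cM)$.

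\begin{definition}
A \textbf{split} is a connected union of sections of cells by one hyperplane. An \textbf{LR-mesh} is obtained from $\partial\Omega$ by inserting splits one at a time, so that each new mesh traverses an LR B-spline of the previous one.
\end{definition}

All our constructions rest on one operation. Fix a direction $k$, a factor $\psi$, an open knot vector $\Xi$ on the $k$-th side of $\Omega$, and a finite set $Z$ of new knots. Let $\Phi^-$ be the set of B-splines on $\Xi$ whose support meets $Z$. Let $\Phi^+$ be the set of B-splines on $\Xi\cup Z$ with a knot in $Z$. Outside $\Phi^-$ and $\Phi^+$, the two univariate bases have the same members.

\begin{definition}
If a collection of B-splines contains $\varphi\psi$ for all $\varphi\in\Phi^-$, replacing these by $\varphi\psi$, $\varphi\in\Phi^+$, is called a \textbf{complete insertion}.
\end{definition}

Inserting the knots one by one shows that a complete insertion is a sequence of splittings, provided that $Z\times\supp\psi$ lies in the mesh. It increases the number of functions by $\#Z$.

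For $q\in\Pi_{\pmb p}$, let $q[B]$ be the blossom of $q$ evaluated at the inner knots of $B$, that is, at all but the first and last knot in each direction. The following criterion is closely related to the results of \cite{Bressan}.

\begin{lem}\label{lem:complete}
Suppose that $\cB(\cM)$ is reached from the Bernstein polynomials by complete insertions. Then exactly $P$ LR B-splines are nonzero on each cell, and $\cB(\cM)$ is locally linearly independent. Moreover, if $v=\sum_Ba_BB$, then
\begin{equation}\label{eq:coef}
a_B=(v|_\beta)[B]\quad\text{for every cell }\beta\subseteq\supp B .
\end{equation}
\end{lem}
\begin{proof}
Count the functions with repetitions, and consider two properties: exactly $P$ functions are nonzero at each point none of whose coordinates is a knot, and $q=\sum_Bq[B]B$ for all $q\in\Pi_{\pmb p}$. Both hold for the Bernstein polynomials. Their univariate versions hold on $\Xi$ and on $\Xi\cup Z$, and these bases agree outside $\Phi^\mp$. Hence a complete insertion preserves both properties.

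At each stage, the $P$ functions that are nonzero near such a point therefore span $\Pi_{\pmb p}$ there, and so form a basis of it. In particular no repetition occurs. At the last stage this holds on each cell, which proves local linear independence and \eqref{eq:coef}.
\end{proof}

\section{Graded mesh refinement strategy}\label{sec:graded}
Let $\cT_0$ be any tensor mesh on $\Omega$, and put $k_\ell=1+(\ell\bmod d)$. The tensor mesh $\cT_{\ell+1}$ is obtained by halving all cells of $\cT_\ell$ in direction $k_\ell$. We call the knot intervals, cells and tensor B-splines of $\cT_\ell$ the \textbf{$\ell$-intervals}, \textbf{$\ell$-cells} and \textbf{$\ell$-splines}.

\begin{definition}
Let $\Omega=D_{-1}\supseteq D_0\supseteq D_1\supseteq\cdots$, where $D_\ell$ is a union of $\ell$-cells and is empty for large $\ell$. The associated \textbf{bisection mesh} is obtained from $\cT_0$ by halving, for $\ell=0,1,\dots$, the $\ell$-cells of $D_\ell$ in direction $k_\ell$. Its cells of \textbf{level} $\ell$ are the $\ell$-cells contained in $D_{\ell-1}$ but not in $D_\ell$.
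\end{definition}

The \textbf{shadow} $\cS_\ell(D)$ of a union $D$ of $\ell$-cells is obtained by adding, within $\Omega$, the $p_{k_\ell}$ nearest $\ell$-cells on either side of each cell in direction $k_\ell$. An \textbf{$\ell$-slab} is a box $I\times\supp\psi$, where $I$ is an $\ell$-interval in direction $k_\ell$ and $\psi$ is the factor of an $\ell$-spline in the other variables. Its shadow is the union of the supports of the $\ell$-splines $\varphi\psi$ with $\varphi$ nonzero on $I$.

\begin{definition}
A bisection mesh is \textbf{admissible} if each $D_\ell$ is a union of $\ell$-slabs and
\begin{equation}\label{eq:shadow}
\cS_\ell(D_\ell)\subseteq D_{\ell-1}\qquad(\ell\ge0).
\end{equation}
\end{definition}

Only one direction is enlarged at each level. The next result shows that this suffices in every dimension. We denote by $\cM^\ell$ the mesh defined by $D_0,\dots,D_{\ell-1}$ alone, and put $\cB^\ell=\cB(\cM^\ell)$.

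\begin{prop}\label{prop:basis}
Let $\cM$ be a bisection mesh satisfying \eqref{eq:shadow}. For every $\ell\geq0$:
\begin{enumerate}
\item $\cB^\ell$ contains all $\ell$-splines with support in $D_{\ell-1}$;
\item $\cB^{\ell+1}$ arises from $\cB^\ell$ by complete insertions in direction $k_\ell$, which add one function for each pair $(I,\psi)$ defining an $\ell$-slab in $D_\ell$;
\item $\cB^\ell$ is a locally linearly independent basis of $\bS(\cM^\ell)$.
\end{enumerate}
If $\cM$ is admissible, it is an LR-mesh.
\end{prop}
\begin{proof}
The tensor basis $\cB^0$ is reached by complete insertions and satisfies items 1 and 3. Assume that the same is true of $\cB^\ell$. Put $k=k_\ell$ and $p=p_k$, and let $\Xi$ be the knot vector of $\cT_\ell$ in direction $k$. For each factor $\psi$ of an $\ell$-spline, let $Z_\psi$ be the set of midpoints of the $\ell$-intervals $I$ with $I\times\supp\psi\subseteq D_\ell$. Let $\Phi^\mp_\psi$ be the sets defined by $\Xi$ and $Z_\psi$.

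\emph{Item 2.} For $\varphi\in\Phi_\psi^-$, the support of $\varphi\psi$ lies in $\cS_\ell(D_\ell)\subseteq D_{\ell-1}$, so $\varphi\psi\in\cB^\ell$ by item 1. We can therefore perform the complete insertions for all $\psi$. We must show that $\cM^{\ell+1}$ traverses none of the resulting functions.

Consider a new function $\varphi\psi$, with $\varphi\in\Phi^+_\psi$. In the directions other than $k$, its knots are consecutive knots of $\cT_{\ell+1}\supseteq\cM^{\ell+1}$. A traversal in direction $k$ could only occur at a point of $\Xi\cup Z_\psi$, and the knots of $\varphi$ are consecutive in this vector. So there is none.

Now let $B=\varphi\psi$ be any member of $\cB^\ell$ that is traversed by $\cM^{\ell+1}$. This must happen at $(k,c)$, with $c$ the midpoint of an $\ell$-interval $I$ such that $I\times\supp\psi\subseteq D_\ell$. Let $J$ be $I$ enlarged by $p$ intervals on either side, within $\Omega$. By \eqref{eq:shadow}, $J\times\supp\psi\subseteq D_{\ell-1}$, and on this set $\cM^\ell$ coincides with $\cT_\ell$. Since $B$ has minimal support on $\cM^\ell$, every point of $\Xi\cap J$ interior to $\supp\varphi$ is a knot of $\varphi$. If $\supp\varphi$ extended beyond $J$, there would be $p+1$ such points, whereas $\varphi$ has at most $p$ knots inside its support. Hence $\supp B\subseteq D_{\ell-1}$, and minimal support forces $B$ to be an $\ell$-spline. Then $c\in Z_\psi$ and $\varphi\in\Phi^-_\psi$, so $B$ has been replaced.

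\emph{Item 1 for $\ell+1$.} Let $\varphi\psi$ be an $(\ell+1)$-spline with support in $D_\ell$. Since $D_\ell$ is a union of $\ell$-cells, all midpoints in $\supp\varphi$ belong to $Z_\psi$. At least one of them is a knot of $\varphi$. Thus $\varphi\in\Phi^+_\psi$.

\emph{Item 3 for $\ell+1$.} Independence follows from Lemma~\ref{lem:complete}. Let $v\in\bS(\cM^{\ell+1})\subseteq\bS(\cT_{\ell+1})$ and write $v=\sum_\psi v_\psi(x_k)\psi$. Let $c$ be the midpoint of an $\ell$-interval $I$, and let $j_\psi$ be the jump of $v_\psi^{(p)}$ at $c$. The jump of $\partial_k^pv$ across $x_k=c$ is $\sum_\psi j_\psi\psi$, and it vanishes inside each $\ell$-cell over $I$ that is not in $D_\ell$. The tensor B-splines $\psi$ are locally linearly independent, so $j_\psi=0$ unless $c\in Z_\psi$. Therefore $v_\psi$ is a spline on $\Xi\cup Z_\psi$, that is, a combination of $\Phi_\psi^+$ plus a spline on $\Xi$. Subtracting a combination of $\cB^{\ell+1}$ from $v$ thus leaves an element of $\bS(\cT_\ell)\cap\bS(\cM^{\ell+1})=\bS(\cM^\ell)$. This lies in the span of $\cB^\ell$, and hence of $\cB^{\ell+1}$.

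Finally, let $\cM$ be admissible. Pass from $\cM^\ell$ to $\cM^{\ell+1}$ by inserting the connected components of the new sections in each hyperplane one at a time. All intermediate meshes satisfy \eqref{eq:shadow}, so item 2 applies to them. The next component contains the middle section $\{c\}\times\supp\psi$ of a slab. An $\ell$-spline $\varphi\psi$ with $\varphi(c)>0$ belongs to $\cB^\ell$, and so far it has been split only in direction $k$. One of its current descendants is therefore traversed by this component.
\end{proof}

The \textbf{level} of an LR B-spline is the least $g$ such that all its knots are knots of $\cT_g$. By the proof above, an LR B-spline of level $g\ge1$ has its support in $D_{g-2}$, and its knot cells are $g$-cells or $(g-1)$-cells.

\begin{cor}\label{cor:grading}
Let $\beta$ be a cell of level $i$ of an admissible mesh, and put $j=\max\{i-d,0\}$. Every LR B-spline that is nonzero on $\beta$ has its support in that of a $j$-spline, which in turn lies in $D_{j-1}$. Consequently, the levels of two cells in a common support differ by at most $d$.
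\end{cor}
\begin{proof}
The case $j=0$ is clear, so let $j=i-d$. For $j\le r\le i$, let $U_r$ be the $r$-cell containing $\beta$, enlarged within $\Omega$ by $p_k$ $r$-intervals on both sides in each direction $k\in\{k_r,\dots,k_{i-1}\}$. We have $U_i=\beta\subseteq D_{i-1}$. If $U_{r+1}\subseteq D_r$, then $D_r$ contains the $r$-cells overlapping $U_{r+1}$. Their shadow is $U_r$, because $k_r,\dots,k_{i-1}$ are distinct. So $U_r\subseteq D_{r-1}$.

The box $U_j$ is enlarged in all directions, so it contains the supports of the $P$ $j$-splines that are nonzero on $\beta$. These belong to $\cB^j$ by Proposition~\ref{prop:basis}. By Lemma~\ref{lem:complete}, no other member of $\cB^j$ is nonzero on $\beta$. Every LR B-spline that is nonzero on $\beta$ thus descends from one of them. All cells in $D_{j-1}$ have level at least $j$, and the last claim follows by symmetry.
\end{proof}

We allow two kinds of marks, and translate both into slabs.
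\begin{itemize}
\item For a \textbf{marked cell} of level $\ell$, we mark any one $\ell$-slab containing it.
\item For a \textbf{marked LR B-spline} $B$ of level $g$, we mark all $(g+d-1)$-slabs in $\supp B$.
\end{itemize}
In the second case the slabs cover $\supp B$, since $B$ is a positive combination of $(g+d-1)$-splines. Once they are halved, the mesh contains $\cT_{g+d}\cap\supp B$. In particular it contains the \textbf{structured refinement} of $B$ \cite{JKD,PMPS}, which consists of the sections of $\supp B$ through the midpoints of all its knot intervals. In both cases,
\begin{equation}\label{eq:mark}
\text{a marked $\ell$-slab overlaps a current cell of level at least $\ell-d$.}
\end{equation}

\begin{algo}[Graded refinement]\label{alg}
Set $\cM_0=\cT_0$. For $t=1,2,\dots$:
\begin{enumerate}
\item mark any cells and LR B-splines of $\cM_{t-1}$, and the corresponding slabs;
\item for $\ell$ from the highest level of a marked slab down to $0$, add to $D_\ell$ the marked $\ell$-slabs and all $\ell$-cells that overlap $\cS_{\ell+1}(D_{\ell+1})$;
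\item let $\cM_t$ be the resulting bisection mesh.
\end{enumerate}
\end{algo}

Every $\cM_t$ is admissible. Indeed, \eqref{eq:shadow} holds by construction. The shadow of an $(\ell+1)$-slab is a union of supports of $(\ell+1)$-splines, and the $\ell$-cells overlapping such a support form a union of $\ell$-slabs.

To bound the propagation, we adapt the weighted charging argument of Binev, Dahmen and DeVore \cite{BDD}. We apply it to groups of cells, which removes the degrees from the constant. Apply a piecewise linear change of each variable so that all $0$-intervals in direction $k$ have length $1/(p_k+1)$. This does not affect the algorithm. Extend the $\ell$-cells to a uniform grid on $\RR^d$, and group them into \textbf{$\ell$-blocks} of $(p_1+1)\times\dots\times(p_d+1)$ cells. The sides of an $\ell$-block lie between $h_\ell/2$ and $h_\ell$, where $h_\ell=2^{-\lfloor\ell/d\rfloor}$. Note that
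\begin{equation}\label{eq:sums}
\sum_{i\ge j}h_i\le2dh_j,\qquad\sum_{j\le\ell}h_\ell/h_j\le2d .
\end{equation}
Fix $n$. An $\ell$-block is \textbf{marked} if it overlaps an $\ell$-slab marked in one of the first $n$ steps, and \textbf{active} if it overlaps the set $D_\ell$ of $\cM_n$. Let $\cK$ be the set of marked blocks of all levels.

\begin{lem}\label{lem:blocks}
There are at most $4d(64d+33)^d\,\#\cK$ active blocks.
\end{lem}
\begin{proof}
We use the maximum norm. For a block $K$ of level $\ell$, write $z_K$ for its center and $h(K)=h_\ell$. The time of $K\in\cK$ is the first step in which it is marked.

Each point of an $\ell$-cell overlapping $\cS_{\ell+1}(D_{\ell+1})$ is within $h_{\ell+1}$ of $D_{\ell+1}$. To see this, move by at most one $(\ell+1)$-interval in direction $k_\ell$, and then by at most $p_{k_{\ell+1}}$ intervals in direction $k_{\ell+1}\ne k_\ell$. Iterating and using \eqref{eq:sums}, we obtain:
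\begin{quote}
$(*)$ After step $t$, each point of $D_j$ is within $2dh_j$ of a marked block of level at least $j$ and time at most $t$.
\end{quote}

Let $K\in\cK$ have level $\ell>d$ and time $t$. It overlaps a slab of diameter at most $h_\ell$ which, by \eqref{eq:mark}, meets the set $D_{\ell-d-1}$ of $\cM_{t-1}$. By $(*)$ and $h_{\ell-d-1}\le4h_\ell$, there is a block $K'\in\cK$ of level at least $\ell-d-1$ and time less than $t$ such that
\[
|z_K-z_{K'}|\le\tfrac32h_\ell+(2d+\tfrac12)\,4h_\ell\le a\,h(K),\qquad a=8d+4 .
\]
Call $K'$ a predecessor of $K$.

Let $G$ be an active $j$-block. By $(*)$ there is $K_0\in\cK$ of level at least $j$ with $|z_G-z_{K_0}|\le ah_j$. As long as $h(K_0)+\dots+h(K_r)<h_j/2=h_{j+d}$, the level of $K_r$ exceeds $j+d$. So $K_r$ has a predecessor $K_{r+1}$, of level at least $j$. The times decrease strictly. Hence the blocks are distinct and the process stops, which can only happen when the sum has reached $h_j/2$. All these blocks have their centers within $2ah_j$ of $z_G$. Therefore
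\[
\frac12\le\sum_K\frac{h(K)}{h_j},
\]
where $K$ runs over the marked blocks of level at least $j$ with $|z_K-z_G|\le2ah_j$.

Now sum over all active $G$. For given $K$ and $j$, at most $(8a+1)^d$ $j$-blocks have their center within $2ah_j$ of $z_K$. By \eqref{eq:sums}, each $K$ contributes at most $2d(8a+1)^d$ in total.
\end{proof}

\begin{thm}\label{thm:main}
Let $\cM_n$ be produced by Algorithm~\ref{alg} from any tensor mesh $\cM_0$, with a total of $m$ marked cells and B-splines, and put
\[
\Delta_n=\max\{N(\cM_n)-N(\cM_0),\ \#\cB(\cM_n)-\#\cB(\cM_0)\}.
\]
There is a constant $C_d$, depending only on $d$, such that the following hold.
\begin{enumerate}
\item $\cM_n$ is an LR-mesh, and $\cB(\cM_n)$ is a locally linearly independent basis of $\bS(\cM_n)$.
\item The levels of two cells in the support of an LR B-spline differ by at most $d$.
\item $\Delta_n\le C_dPm$.
\item Suppose that only B-splines are marked, and that $m_\partial$ of them have a repeated knot. If $\cM^*$ is any mesh that contains $\cM_0$ and the structured refinements of the marked B-splines, then
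\[
\Delta_n\le C_d\bigl(N(\cM^*)-N(\cM_0)+Pm_\partial\bigr).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Items 1 and 2 follow from Proposition~\ref{prop:basis} and Corollary~\ref{cor:grading}.

Each $\ell$-cell of $D_\ell$ adds one cell to the mesh, and each pair $(I,\psi)$ defining a slab in $D_\ell$ adds one B-spline. An $\ell$-block contains $P$ $\ell$-cells. It overlaps the slabs of at most $(p_{k_\ell}+1)\prod_{k\ne k_\ell}(2p_k+1)\le2^{d-1}P$ pairs. By Lemma~\ref{lem:blocks},
\begin{equation}\label{eq:K}
\Delta_n\le2^{d+1}d(64d+33)^d\,P\,\#\cK .
\end{equation}
The slab of a marked cell overlaps at most two blocks in each direction. The support of a marked B-spline of level $g$ spans at most $2(p_k+1)$ intervals of level $g+d-1$ in direction $k$, so it overlaps at most three blocks of this level in each direction. Hence $\#\cK\le3^dm$, which proves item 3.

For item 4, let $R$ be the number of distinct knot cells of the marked B-splines. Distinct knot cells have distinct centers, because they all belong to the meshes $\cT_\ell$. Near such a center, $\cM^*$ contains the $d$ axis-parallel hyperplanes through it. So the center is the lower corner of a cell of $\cM^*$. The same is true of the lower corners of the $0$-cells, which are different points. Thus
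\begin{equation}\label{eq:lower}
N(\cM^*)-N(\cM_0)\ge R .
\end{equation}
Let $\cK'$ be the set of blocks marked through a B-spline with simple knots. Associate with each $K\in\cK'$ the $P$ knot cells of one such B-spline. A knot cell that is an $i$-cell can only be associated with blocks of level $i+d-1$ or $i+d$. At each of these levels, they lie among the $5^d$ blocks around any fixed block overlapping the knot cell. Hence $P\,\#\cK'\le2\cdot5^dR$. Since $\#\cK\le\#\cK'+3^dm_\partial$, item 4 follows from \eqref{eq:K} and \eqref{eq:lower}.
\end{proof}

The mesh $\cM^*$ in item 4 need not be graded or have independent B-splines. So, when $m_\partial=0$, no method that performs the requested refinements can save more than a factor $C_d$ in the number of new cells. The factor $P$ in item 3 is also necessary: by \eqref{eq:lower}, marking one B-spline with simple knots already forces $P$ new cells.

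\begin{cor}\label{cor:overlay}
For an admissible mesh $\cM$ and any bisection mesh $\cM^*$, there is an admissible mesh $\cM'\supseteq\cM\cup\cM^*$ with $N(\cM')-N(\cM)\le C_dP\,(N(\cM^*)-N(\cT_0))$.
\end{cor}
\begin{proof}
Run Algorithm~\ref{alg}, marking in step $\ell+1$ those $\ell$-cells halved in $\cM^*$ that have not been halved yet. This uses at most $N(\cM^*)-N(\cT_0)$ marks. Then unite the resulting sets $D_\ell$ with those of $\cM$. Unions preserve admissibility, and item 3 bounds the number of added cells.
\end{proof}

\section{Refinement of arbitrary LR-meshes}\label{sec:any}
The meshes of Section~\ref{sec:graded} are dyadic and do not become anisotropic. We now show that a linear bound holds without these restrictions. A mesh is a \textbf{guillotine mesh} if it arises from $\partial\Omega$ by cutting one cell in two at a time. Every LR-mesh is of this kind.

\begin{thm}\label{thm:any}
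Every guillotine mesh $\cM$ is contained in an LR-mesh that has locally linearly independent LR B-splines, and at most $\prod_k(2p_k+1)\,N(\cM)$ cells and LR B-splines.
\end{thm}
\begin{proof}
The coordinates of the facets of $\cM$ define a tensor grid. Choose $\eps>0$ so that all intervals of this grid are longer than $2\eps\max_kp_k$. Cut each cell $\prod_k[a_k,b_k]$ at $x_k=a_k+i\eps$ and $x_k=b_k-i\eps$, for all $k$ and $1\le i\le p_k$, omitting the cuts next to $\partial\Omega$. The resulting mesh $\cM^\eps$ has at most $\prod_k(2p_k+1)N(\cM)$ cells. For an internal coordinate $c$ in direction $k$, call $\{c+i\eps:|i|\le p_k\}$ its \textbf{cluster}. The facets of $\cM$ in the hyperplane $x_k=c$ cover the same set from both sides. Hence the facets of $\cM^\eps$ at each point of the cluster cover a translate of this set.

\emph{Independence.} In a direction of degree $p$, let $\Phi(c)$ be the $p$ B-splines on the cluster of $c$. For grid coordinates $a<b$, let $\Phi(a,b)$ be the $p+1$ B-splines on the knots
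\[
a,\ a+\eps,\ \dots,\ a+p\eps,\quad b-p\eps,\ \dots,\ b-\eps,\ b .
\]
If $a$ or $b$ is an end-point of the side of $\Omega$, its $p+1$ knots are all placed at that end-point. For an internal coordinate $c\in(a,b)$, inserting its cluster is a complete insertion, which turns $\Phi(a,b)$ into
\begin{equation}\label{eq:three}
\Phi(a,c)\cup\Phi(c)\cup\Phi(c,b).
\end{equation}

A \textbf{face} is a product $F=\prod_kF_k$, where each $F_k$ is an open interval between two grid coordinates or a single internal coordinate. Let $\cB_F$ be the set of tensor products of the families $\Phi(F_k)$. We say that $F$ is \textbf{cut} at $(k,c)$ if $F_k$ is an interval containing $c$, and $\cM$ contains all $(d-1)$-dimensional grid boxes in $x_k=c$ that meet $F$.

Each member of $\Phi(a,b)$ overlaps exactly the grid intervals in $[a,b]$. Each member of $\Phi(c)$ overlaps exactly the two grid intervals adjacent to $c$. Moreover, a coordinate of $\cM^\eps$ inside the support of such a function is already one of its knots, unless the function is in $\Phi(a,b)$ and the coordinate is in the cluster of a point of $(a,b)$. These observations give a dichotomy. If $F$ is cut at $(k,c)$, then $\cM^\eps$ traverses every member of $\cB_F$ at every point of the cluster of $c$. If $F$ is not cut anywhere, then all members of $\cB_F$ have minimal support.

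Start with the interior of $\Omega$, whose family is the Bernstein basis. Whenever a face is cut, replace it by three faces according to \eqref{eq:three}. This process ends. By the dichotomy it produces $\cB(\cM^\eps)$, and it uses only complete insertions. Lemma~\ref{lem:complete} gives local linear independence.

\emph{Number of functions.} Suppose that the first knots of $B$ are $\xi_k$, with multiplicities $\mu_k$. On the cell at the lower corner of its support, $B$ is a multiple of $\prod_k(x_k-\xi_k)^{p_k+1-\mu_k}$. By local linear independence, these data determine $B$. If that cell lies in a given cell of $\cM$, there are at most $2p_k+1$ choices of $(\xi_k,\mu_k)$ in direction $k$. Here the multiplicities at $\partial\Omega$ take the place of the omitted cuts.

\emph{$\cM^\eps$ is an LR-mesh.} Follow the cuts that generate $\cM$, keeping $\eps$ fixed. Suppose that the current mesh is $\cG$ and that its cell $\beta$ is cut next, in direction $k$. The interior $F$ of $\beta$ is a final face for $\cG$, so $\cB_F\subseteq\cB(\cG^\eps)$. The cut adds $2p_k+1$ full sections of $\beta$ to $\cG^\eps$, and we insert them one at a time. The current descendants of $\cB_F$ are supported in $\beta$, and at each point of $F$ one of them is positive. So each new section traverses one of them.
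\end{proof}

In the plane we can do better, by applying this construction to a much coarser mesh. The coarse mesh is a rectangular version of a cutting \cite{dBS}, and we build it by a sweep modeled on multiversion B-trees \cite{Becker}. We also use the following theorem \cite{PY,AF}: every partition of a rectangle into $n$ rectangles has a guillotine refinement with $O(n)$ cells. A \textbf{segment} of a planar mesh is a maximal horizontal or vertical line segment contained in it.

\begin{thm}\label{thm:plane}
Let $d=2$ and $p=\max\{p_1,p_2\}$. Every mesh $\cM$ with $N$ cells and $L$ segments is contained in an LR-mesh that has locally linearly independent LR B-splines, and at most $C(N+pL+p^2)$ cells and LR B-splines. Here $C$ is an absolute constant. If each segment contains at least $p+2$ vertices, the bound is $O(N)$, uniformly in the degrees.
\end{thm}
\begin{proof}
\emph{A coarse mesh.} Sweep a vertical line from left to right, processing the internal segments at the same abscissa in any order. A horizontal segment is alive from its start to its end. We keep the line divided into intervals, called windows, which are separated at heights not used by $\cM$. Initially there is one window. An event of a window is the start or end of a horizontal segment in it, or a vertical segment meeting it.

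When a window is opened, it will contain at most $4p$ alive segments, and at least $2p$ unless it is the only window. At its $p$-th event we close it, together with one neighbor if there is one. Their union has at most $10p$ alive segments, and at least $2p$ unless it is the whole line. So it can be divided into at most five new windows of the required kind. If several windows must be closed at once, we treat them in turn.

Unless there is only one window, each window always contains at least $p$ alive segments. A vertical segment with $\nu$ vertices therefore meets at most $2+\nu/p$ windows. There are at most $4N$ vertices, hence at most $2L+4N/p$ events. So at most $1+10L/p+20N/p^2$ windows are ever opened. Each sweeps out a rectangle, possibly degenerate, whose interior meets at most $5p$ segments. By the quoted theorem, there is a guillotine mesh $\cG$ with $O(1+L/p+N/p^2)$ cells, each of whose interiors meets at most $5p$ segments of $\cM$.

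\emph{The refinement.} Form $\cG^\eps$, with $\eps$ small with respect to the joint grid of $\cG$ and $\cM$. In each cell $\beta$ of $\cG$, add the full sections of $\beta$ that carry the segments of $\cM$ meeting its interior. The resulting mesh $\cM'$ contains $\cM$, and it has at most $(7p+1)^2$ cells in each $\beta$. It is an LR-mesh by the last paragraph of the previous proof.

To compute $\cB(\cM')$, first perform the complete insertions leading to $\cB(\cG^\eps)$. The final faces are the open cells of $\cG$, open line segments, and points.
\begin{itemize}
\item Inside a cell of $\cG$, the mesh $\cM'$ is a tensor mesh. Complete insertions of its extra knots in both directions give functions with minimal support.
\item Let $F=\{c\}\times(a,b)$; horizontal faces are symmetric. No vertical line traverses a function supported over the cluster of $c$ and having its consecutive points as knots. The horizontal segments of $\cM'$ end at coordinates of $\cG$. Hence a horizontal segment that crosses the support of a member of $\cB_F$, or of a descendant, crosses the whole cluster of $c$. Inserting the new heights of these segments in $\Phi(a,b)$ is a complete insertion for each member of $\Phi(c)$, and it gives minimal supports.
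\item For a point, the functions already have minimal support.
\end{itemize}
Lemma~\ref{lem:complete} gives local linear independence. Counting first knots as before, there are at most $(7p+1)^2$ LR B-splines per cell of $\cG$. This proves the bound.

Finally, each vertex lies on two segments. Under the last hypothesis this gives $pL\le8N$, and also $p\le L$.
\end{proof}

For $p_1=p_2=p$, a segment that traverses a B-spline with simple knots automatically has at least $p+2$ vertices. The extra terms are then due only to the repeated knots at the boundary.

\section{Application I: Quasi-interpolation}\label{sec:qi}
The quasi-interpolants of \cite{PMPS} reproduce polynomials. On admissible meshes we obtain a projector onto the whole spline space, with a local error bound. From now on, constants may depend on $d$, $\pmb p$ and $\cT_0$.

Let $\cM$ be admissible. For a cell $\beta$, put $h_\beta=|\beta|^{1/d}$, let $\pi_\beta$ be the $L^2(\beta)$-projection onto $\Pi_{\pmb p}$, and let $\omega(\beta)$ be the union of the supports that contain $\beta$. Choose a cell $\beta_B\subseteq\supp B$ for each $B\in\cB(\cM)$, and define
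\[
\fQ f=\sum_{B\in\cB(\cM)}\lambda_B(f)\,B,\qquad\lambda_B(f)=(\pi_{\beta_B}f)[B].
\]
By Corollary~\ref{cor:grading}, $\omega(\beta)$ has diameter at most $Ch_\beta$, and all its cells have sides comparable to $h_\beta$. So it contains a bounded number of cells. Since $\beta'\subseteq\omega(\beta)$ if and only if $\beta\subseteq\omega(\beta')$, the sets $\omega(\beta)$ have bounded overlap.

\begin{prop}\label{prop:qi}
The operator $\fQ$ is a projector from $L^2(\Omega)$ onto $\bS(\cM)$. For each cell $\beta$ and each integer $0\le r\le1+\min_kp_k$,
\[
\|f-\fQ f\|_{L^2(\beta)}\le Ch_\beta^r\,|f|_{H^r(\omega(\beta))}.
\]
\end{prop}
\begin{proof}
The first claim follows from \eqref{eq:coef} and Proposition~\ref{prop:basis}. If $\beta\subseteq\supp B$, the knots of $B$ are within $Ch_\beta$ of $\beta_B$. Scaling and equivalence of norms on $\Pi_{\pmb p}$ give
\begin{equation}\label{eq:stable}
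|\lambda_B(f)|\le Ch_\beta^{-d/2}\|f\|_{L^2(\beta_B)} .
\end{equation}
Hence $\|\fQ f\|_{L^2(\beta)}\le C\|f\|_{L^2(\omega(\beta))}$. The set $\omega(\beta)$ is star-shaped with respect to $\beta$, and $\fQ$ reproduces $\Pi_{\pmb p}$. The Bramble--Hilbert lemma \cite[Chapter~4]{BS} completes the proof.
\end{proof}

To impose boundary conditions, let $\fQ_0$ be the same sum without the B-splines that are not identically zero on $\partial\Omega$. An omitted $B$ has, in some direction, all its inner knots at an end-point of $\Omega$. Applying \eqref{eq:coef} on a cell at that facet shows that $B$ has coefficient zero in any spline vanishing on $\partial\Omega$. Also, \eqref{eq:stable} and Friedrichs' inequality on $\supp B$ bound the omitted terms. Therefore
\begin{equation}\label{eq:Q0}
\|v-\fQ_0v\|_{L^2(\beta)}\le Ch_\beta\|\nabla v\|_{L^2(\omega(\beta))},\qquad v\in H^1_0(\Omega).
\end{equation}

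\section{Application II: Isogeometric analysis}\label{sec:iga}
Let all $p_k\ge2$, and consider $-\Delta u=f$ in $\Omega$, with $u=0$ on $\partial\Omega$ and $f\in L^2(\Omega)$. For a bisection mesh $\cM$, let $u_\cM$ be the Galerkin solution in $\bS(\cM)\cap H_0^1(\Omega)$. Define the total error by
\[
E(\cM)=\|\nabla(u-u_\cM)\|_{L^2(\Omega)}+\osc(\cM),\qquad
\osc(\cM)^2=\sum_{\beta\in\cE(\cM)}h_\beta^2\|f-\pi_\beta f\|^2_{L^2(\beta)} .
\]
It does not increase under refinement. For a set $\cR$ of cells, put
\[
\eta_\cM(\cR)^2=\sum_{\beta\in\cR}h_\beta^2\|f+\Delta u_\cM\|_{L^2(\beta)}^2,\qquad\eta_\cM=\eta_\cM(\cE(\cM)).
\]
No jump terms appear, because the splines are $C^1$. Given $0<\theta\le1$, we run Algorithm~\ref{alg}, marking in each step a smallest set $\cR$ of cells with $\eta_\cM(\cR)^2\ge\theta\eta_\cM^2$.

\begin{thm}\label{thm:rates}
There is $\theta_*>0$, depending only on $d$, $\pmb p$ and $\cT_0$, such that the following holds for $\theta\le\theta_*$ and all $s>0$. Suppose that for each integer $N\ge0$ some bisection mesh $\cM^*$ satisfies $N(\cM^*)-N(\cT_0)\le N$ and $E(\cM^*)\le A(N+1)^{-s}$. Then
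\[
E(\cM_n)\le CA\,\bigl(N(\cM_n)-N(\cT_0)+1\bigr)^{-s}\qquad(n\ge0),
\]
where $C$ depends only on $d$, $\pmb p$, $\cT_0$, $\theta$ and $s$.
\end{thm}

The competing meshes need not be admissible, and they carry their full spline spaces. Thus local linear independence costs nothing in the convergence rate. The proof follows the scheme of \cite{Stevenson,axioms}.

\begin{proof}
\emph{Estimator bounds.} Let $\cM$ be admissible. For $v\in H^1_0(\Omega)$, Galerkin orthogonality gives
\begin{equation}\label{eq:res}
\int_\Omega\nabla(u-u_\cM)\cdot\nabla v=\int_\Omega(f+\Delta u_\cM)(v-\fQ_0v).
\end{equation}
Taking $v=u-u_\cM$ and using \eqref{eq:Q0} and $\osc(\cM)\le\eta_\cM$, we get $E(\cM)\le C\eta_\cM$. The converse $\eta_\cM\le CE(\cM)$ is the standard cellwise bubble function estimate \cite{Verfurth}.

Let $\cM'\supseteq\cM$ be admissible, and put $e=u_{\cM'}-u_\cM$ and $\delta=\|\nabla e\|_{L^2(\Omega)}$. Let $\cR'$ be the set of cells $\beta$ of $\cM$ for which $\omega(\beta)$ contains a refined cell. If $\beta\notin\cR'$, the $P$ functions of $\cB(\cM)$ that are nonzero on $\beta$ also belong to $\cB(\cM')$, and their cells $\beta_B$ are cells of $\cM'$. By \eqref{eq:coef} on $\cM'$, we have $\fQ_0e=e$ on $\beta$. Taking $v=e$ in \eqref{eq:res} therefore gives the first of the bounds
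\begin{equation}\label{eq:drel}
\delta\le C\eta_\cM(\cR'),\qquad\#\cR'\le C\,(N(\cM')-N(\cM)).
\end{equation}
The second follows from bounded overlap. By an inverse inequality, we also have
\begin{equation}\label{eq:inv}
\sum_{\beta\in\cE(\cM')}h_\beta^2\|\Delta e\|^2_{L^2(\beta)}\le C\delta^2 .
\end{equation}

\emph{Linear convergence.} Write $\eta_i=\eta_{\cM_i}$, and let $\delta_i$ be the value of $\delta$ for $\cM_i$ and $\cM_{i+1}$. Marked cells are halved, so \eqref{eq:inv} gives $\eta_{i+1}\le\rho\eta_i+C\delta_i$ with $\rho^2=1-(1-2^{-2/d})\theta<1$. By orthogonality, $\sum_{j\ge i}\delta_j^2\le E(\cM_i)^2\le C\eta_i^2$. Hence $\sum_{j\ge i}\eta_j^2\le C\eta_i^2$ for all $i$. This implies $\eta_n\le C\tau^{n-i}\eta_i$ for $n\ge i$, with some $\tau<1$.

\emph{Number of marks.} We may assume $\eta_n>0$. Fix $i<n$. Choose $N\le C(A/\eta_i)^{1/s}$ so that the corresponding mesh $\cM^*$ has $E(\cM^*)$ below a small fixed multiple of $\eta_i$. Corollary~\ref{cor:overlay} gives an admissible mesh $\cM'\supseteq\cM_i\cup\cM^*$ with
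\[
N(\cM')-N(\cM_i)\le CN,\qquad\eta_{\cM'}\le CE(\cM^*)\le\eta_i/2 .
\]
Cells outside $\cR'$ are common to $\cM_i$ and $\cM'$. So \eqref{eq:inv} and \eqref{eq:drel} yield
\[
\eta_i\le\eta_{\cM_i}(\cR')+\eta_{\cM'}+C\delta\le C_*\eta_{\cM_i}(\cR')+\eta_i/2 .
\]
Put $\theta_*=(2C_*)^{-2}$. Then $\cR'$ satisfies the marking condition, so at most $\#\cR'\le C(A/\eta_i)^{1/s}$ cells of $\cM_i$ are marked. By Theorem~\ref{thm:main} and linear convergence,
\[
N(\cM_n)-N(\cT_0)\le C\sum_{i<n}(A/\eta_i)^{1/s}\le C(A/\eta_n)^{1/s}.
\]
Together with $E(\cM_n)\le C\eta_n$ and $E(\cM_n)\le E(\cT_0)\le A$, this proves the theorem.
\end{proof}

\section{Conclusion}\label{sec:end}
Local linear independence of LR B-splines can be obtained at linear cost in every dimension. This holds for adaptive graded refinement, where it leads to optimal convergence rates, and also for a given LR-mesh of arbitrary shape.

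Some questions remain open. Our bounds concern the constructions given here, and we make no claim about the complexity of the algorithms in \cite{PMPS,EG}. The constant $C_d$ is explicit but large, and we have not tried to optimize it. The refinements of Section~\ref{sec:any} contain thin cells and depend on the finest scale of the given mesh, so they do not provide an adaptive anisotropic strategy with nested spaces. We do not know whether such a strategy can have linear complexity, nor whether Theorem~\ref{thm:plane} has an analogue for $d\ge3$.

\end{document}
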